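\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\WW}{\mathcal W}
\newcommand{\cc}{\mathsf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bX}{\bar{\mathbf X}}

\begin{document}

\title{\sl Sharp Uniform Propagation of Chaos for Granular Media Equations with Convex Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove uniform in time propagation of chaos, at the optimal rates, for the granular media equation with convex coercive $C^2$ potentials whose Hessians grow polynomially. The mean square coupling error is of order $1/N$. The law of $k$ particles is within $k^2/N^2$ of the product law, in squared Wasserstein distance and in relative entropy. No strict convexity, Lipschitz bound or smallness of the interaction is required, and the confinement may be absent. This improves the rate $N^{-1/(1+\alpha)}$ of Cattiaux, Guillin and Malrieu, and removes the two restrictions of Lacker and Le Flem for convex potentials. For interactions such as $|z|^3$ we also obtain exponential contraction between any two solutions and a logarithmic Sobolev inequality uniform in $N$.
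\end{abstract}

\noindent{\it Mathematics Subject Classification 2020:} 60K35, 65C35, 35K55, 82C22, 60E15.\\
{\it Keywords:} Granular media equation, propagation of chaos, cavity method, logarithmic Sobolev inequality.

\section{Introduction}

This paper is about the particle approximation of the equation
\begin{equation}\label{pde}
\partial_tu=\nabla\cdot(\nabla u+u\nabla V+u\nabla W*u),
\end{equation}
whose unknown $u_t$ is a probability measure on $\R^d$. In the model of \cite{BCCP}, $u_t$ is the velocity distribution of grains in a heat bath and $W$ accounts for inelastic collisions. The main example is $V=0$, $W(z)=|z|^3$. This potential is convex, but its Hessian vanishes at the origin and is unbounded at infinity. We show that neither feature affects the rate of approximation. Write $\jb z=(1+|z|^2)^{1/2}$.

\begin{defi}
Throughout, $V$ and $W$ are convex and $C^2$, $W$ is even, and $\|\nabla^2V(z)\|+\|\nabla^2W(z)\|\le C\jb z^m$ for some integer $m\ge1$. We assume one of the following.
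\begin{itemize}
\item[(F)] Free case: $V=0$, $W(z)\to\infty$ as $|z|\to\infty$, and $u_0$ is centered. We set $\theta=1$.
\item[(C)] Confined case: $V(z)\to\infty$ as $|z|\to\infty$. We set $\theta=0$.
\end{itemize}
We say that (U) holds if (F) holds and $\nabla^2W(z)\ge\lambda\,\mathrm{Id}$ for $|z|\ge R$, for some $\lambda,R>0$.
\end{defi}

The solution of \eqref{pde} is the law of the nonlinear process
\begin{equation}\label{nl}
d\bar X_t=\sqrt2\,dB_t-\nabla(V+W*u_t)(\bar X_t)\,dt,\qquad \mathrm{Law}(\bar X_t)=u_t .
\end{equation}
It is approximated by the system
\[
dX^i_t=\sqrt2\,dB^i_t-\nabla V(X^i_t)\,dt-\frac1N\sum_{j=1}^N\nabla W(X^i_t-X^j_t)\,dt,\qquad 1\le i\le N,
\]
where the $X_0^i$ are independent with law $u_0$. In the free case the center of mass diffuses and has to be removed, so we study $Y^i=X^i-\frac\theta N\sum_jX^j$. Let $u_t^{k,N}$ be the law of $(Y^1_t,\dots,Y^k_t)$. Let $\bar X^i$ solve \eqref{nl} with noise $B^i$ and initial value $X_0^i$.

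For uniformly convex potentials, Malrieu \cite{Ma1,Ma2} proved that $\E|Y^1_t-\bar X^1_t|^2\le C/N$ uniformly in time. Cattiaux, Guillin and Malrieu \cite{CGM} treated the degenerate case. They assume (U) and a quantitative convexity condition $\mathbf C(A,\alpha)$, modelled on $|z|^{2+\alpha}$. They obtain the bound $CN^{-1/(1+\alpha)}$ and, as in \cite{CMV}, the decay $t^{-1/\alpha}$ of the Wasserstein distance $\WW_2$ between two solutions. They leave open whether the logarithmic Sobolev constant of the invariant measure is bounded in $N$. Bolley, Gentil and Guillin \cite{BGG} later proved exponential convergence to equilibrium under (U), but not exponential contraction between two solutions. The results of \cite{DEGZ,DEGS,GLWZ} allow nonconvex potentials under smallness conditions.

A coupling error $1/N$ gives $\WW_2^2(u_t^{k,N},u_t^{\otimes k})\le Ck/N$. Lacker \cite{La} discovered that the true order is $k^2/N^2$. Lacker and Le Flem \cite{LL} made this uniform in time under two restrictions, which they point out: the interaction must be small compared with the convexity, and $\nabla W$ must be bounded or Lipschitz, which excludes $|z|^3$. See also \cite{BD} for weak smooth interactions. Ren and Wang \cite{RW} removed the smallness at equilibrium, for bounded or Lipschitz forces. Arnese and Lacker \cite{AL} state its removal for the dynamics as an open question, even for pair interactions. For forces of polynomial growth and uniformly convex $V$, Miannay \cite{Mi} obtains the entropy bound $Ck(\log N)^m/N$, and also treats non-chaotic initial data.

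We prove that, under (F) or (C) and a moment condition on $u_0$,
\begin{equation}\label{main}
\sup_{t\ge0}\E|Y^1_t-\bar X^1_t|^2\le\frac CN,\qquad
\sup_{t\ge\theta}\Big(\WW_2^2(u_t^{k,N},u_t^{\otimes k})+\Ent(u_t^{k,N}|u_t^{\otimes k})\Big)\le C\frac{k^2}{N^2}.
\end{equation}
Here $\Ent$ is the relative entropy, and its bound is for $k\le N/2$ in the free case. These are Theorems \ref{poc} and \ref{sharp}. They cover $|z|^3$, potentials of linear growth such as $\jb z$, and potentials which are affine on large regions. In the free case the coupling and Wasserstein rates are optimal for \emph{every} admissible $W$, and uniform propagation of chaos fails for every even convex $W$ that does not tend to infinity. Our constants are not explicit, and we do not treat nonconvex or singular potentials.

The proof has two parts. We first show that the tangent flow of the particle system decays faster than any power of time, uniformly in $N$. For this we use Lyapunov weights, in the spirit of \cite{HM}. The variation of constants formula, used for mean field systems in \cite{AD}, then gives the first bound in \eqref{main}. For the second bound we estimate, as in \cite{La}, the drift of $k$ particles conditioned on their positions. We do not use a hierarchy of entropies. Instead we compare with a system from which these particles are removed, an idea taken from the cavity method for spin glasses. The two groups of particles are independent up to an error $\sqrt{k/N}$, and the force between them fluctuates by $N^{-1/2}$. By H\"older's inequality the conditional drift is then correct up to the product $\sqrt k/N$.

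Section 2 contains the moment estimates, and Section 3 the proof of \eqref{main}. Section 4 deals with the long time behavior, including exponential contraction and the logarithmic Sobolev inequality under (U). Section 5 gives a concentration inequality.

\section{The particle system and the nonlinear SDE}

After adding constants, and translating the origin in case (C), we may assume that $V,W\ge0$ and $V(0)=W(0)=0$. Put $F=W$ in case (F) and $F=V$ in case (C). By convexity, $F(z)\ge a|z|-b$ for some $a,b>0$. For $x\in(\R^d)^N$ set
\[
\mu_x=\frac1N\sum_i\delta_{x_i},\quad \cc(x)=\frac1N\sum_ix_i,\quad M_q(x)=\frac1N\sum_i\jb{x_i}^q,\quad g(x)=\frac1N\sum_i\nabla V(x_i),
\]
\[
H(x)=\sum_iV(x_i)+\frac1{2N}\sum_{i,j}W(x_i-x_j),\qquad U_x=V+W*\mu_x .
\]
The norm $|x|$ is the Euclidean one, without normalization. Let $\Pi$ be the orthogonal projection $(\Pi x)_i=x_i-\theta\cc(x)$, and let $\M$ be its range. Then $H$ is convex, $\nabla_iH(x)=\nabla U_x(x_i)$, $\nabla H(x)=\nabla H(\Pi x)\in\M$, and
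\begin{equation}\label{Y}
dY_t=\sqrt2\,\Pi\,dB_t-\nabla H(Y_t)\,dt,\qquad Y_0=\Pi X_0 .
\end{equation}
As $\nabla H$ is monotone and $C^1$, this equation is solved path by path and defines a $1$-Lipschitz $C^1$ flow $\Phi_{s,t}$ on $\M$. We denote its generator by $\mathcal L$. It is ergodic, with reversible law $\pi^N\propto e^{-H}dx$ on $\M$.

\medskip\noindent\textbf{Conventions.} Constants never depend on $N$, $k$, time or the label of a particle. We write $\xi=O(\eps)$ if $\|\xi\|_p:=(\E|\xi|^p)^{1/p}\le C_p\eps$ for every $p<\infty$. A random variable $\xi\ge0$ is \emph{tame} if $(\xi-K)_+=O(N^{-1/2})$ for some constant $K$. In that case, after increasing $K$ by one,
\begin{equation}\label{tame}
\E[\xi^p\one_{\xi>K}]\le C_{p,r}N^{-r}\qquad\text{for all }p,r\ge0 .
\end{equation}
Sums, products and positive powers of tame variables are tame. So is the average of $N$ independent nonnegative $O(1)$ variables. A random configuration $x$ is \emph{regular} if $x_i=O(1)$ for all $i$ and every $M_q(x)$ is tame.

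We write the proofs assuming that $u_0$ has all its moments. Each estimate, for given exponents, uses finitely many earlier ones, with exponents depending only on the given ones and on $d,m$. Hence \eqref{main} holds as soon as $u_0$ has a moment of some order $q_0(d,m)$, with $C$ depending only on $d,V,W$ and that moment.

\subsection{Moment controls}

For $x\in\M$, Jensen's inequality gives $U_x\ge F$, $\frac1N\sum_iF(x_i)\le2H(x)/N$ and $U_x(\cc(x))\le2H(x)/N$. In particular $M_1\le C(1+H/N)$. Since $U_x$ is convex,
\begin{align}
(z-z')\cdot\nabla U_x(z)&\ge a|z|-b-U_x(z'),\label{lyap}\\
(z-\cc(x))\cdot\nabla U_x(z)&\ge a|z-\cc(x)|-C(1+H(x)/N).\label{lyapc}
\end{align}
In both cases (F) and (C), the centered coordinates $\tilde Y^i=Y^i-\cc(Y)$ satisfy
\begin{equation}\label{cent}
d\tilde Y^i=\sqrt2\,d(B^i-\cc(B))-\nabla U_Y(Y^i)\,dt+g(Y)\,dt .
\end{equation}

\begin{lem}\label{gibbs}
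Under $\pi^N$, the configuration $x$ is regular and $g(x)=O(N^{-1/2})$.
\end{lem}

\begin{proof}
From $H(x/2)\le H(x)/2$ we get $\int e^{H/2}d\pi^N\le2^{dN}$. So $H/N$ is tame, and so is $M_1$. By exchangeability $\int|x_i|\,d\pi^N\le C$. Since $\pi^N$ is log-concave, Borell's lemma gives $x_i=O(1)$.

In case (F), $g=0$. In case (C), fix a unit vector $e$, put $g_e=e\cdot g$, and let $\partial$ be the derivative along $(e,\dots,e)$. Then $\partial H=Ng_e$ and $|\partial g_e|\le CM_m$. Integration by parts gives $\int g_e^{2n}d\pi^N=\frac{2n-1}N\int g_e^{2n-2}\partial g_e\,d\pi^N$. By H\"older's inequality, $g=O(N^{-1/2})$.

Let $q\ge1$ and $\tilde M_q=\frac1N\sum_i\jb{x_i-\cc(x)}^q$. By \eqref{lyapc}, \eqref{cent} and Young's inequality,
\[
\tilde M_q\le T-C\mathcal L\tilde M_{q+1},\qquad T=C(1+H/N)^q+C|g|\tilde M_q .
\]
The variable $T$ is tame, say with constant $K$. Subtract $K$, multiply by $(\tilde M_q-K)_+^n$ with $n\ge2$, and integrate by parts. Since $|\nabla\tilde M_q||\nabla\tilde M_{q+1}|=O(1/N)$, the number $y=\|(\tilde M_q-K)_+\|_{n+1}$ satisfies $y^{n+1}\le CN^{-1/2}y^n+CN^{-1}y^{n-1}$. Thus $\tilde M_q$ is tame, and so is $M_q\le C(\tilde M_q+M_1^q)$.
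\end{proof}

\begin{prop}\label{mom}
Let $q\ge2$, and let $Y$ solve \eqref{Y} from any initial value in $\M$ that is independent of $B$. If $M_q(Y_0)$ is tame, then $M_q(Y_t)$ is tame, uniformly in $t$. In particular, for $Y_0=\Pi X_0$ the configuration $Y_t$ is regular, uniformly in $t$.
\end{prop}

\begin{proof}
Let $Y^*$ be a stationary solution driven by $B$. The variable $\ell=N^{-1/2}|Y_0-Y^*_0|$ is tame. Put $D_r=(Y_r-Y_r^*)\cdot(\nabla H(Y_r)-\nabla H(Y^*_r))\ge0$. Then $|Y_r-Y^*_r|\le\ell\sqrt N$ and $\int_0^\infty D_rdr\le N\ell^2/2$. Convexity gives $H(Y)\le H(Y^*)+D+|\nabla H(Y^*)||Y-Y^*|$, and
\[
h\cdot(\nabla V(y)-\nabla V(y'))\le V(y'+h)-V(y')-h\cdot\nabla V(y')+(y-y')\cdot(\nabla V(y)-\nabla V(y')).
\]
Taking the supremum over $|h|=\eps\le1$ in the latter, we obtain
\[
\frac{H(Y_r)}N\le CM_{2m+2}(Y_r^*)+\ell^2+\frac{D_r}N,\qquad
|g(Y_r)|\le|g(Y_r^*)|+C\eps M_m(Y_r^*)+\frac{D_r}{\eps N}.
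\]

Fix $t$. For a stationary process $\xi\ge0$ and $p>1$, the maximal ergodic inequality reads $\|\sup_{s<t}\frac1{t-s}\int_s^t\xi_rdr\|_p\le\frac p{p-1}\|\xi_0\|_p$. Combine it with Lemma \ref{gibbs}. We get a constant $K$ and an event $\mathcal G$, with $\PP(\mathcal G^c)\le C_nN^{-n}$ for every $n$, on which the averages of $M_{2m+2}(Y^*)$ and $|g(Y^*)|$ over all intervals $[s,t]$ are at most $K$ and $a/8$ respectively. Choose $\eps$ to be a small constant. Then on $\mathcal G$, for all $s<t$,
\begin{equation}\label{avg}
\int_s^t\Big(1+\frac{H(Y_r)}N\Big)dr\le C(1+\ell^2)(1+t-s),\qquad\int_s^t|g(Y_r)|\,dr\le\frac a4(t-s)+C\ell^2 .
\end{equation}

Let $e^i=\tilde Y^i/|\tilde Y^i|$, or a fixed unit vector when $\tilde Y^i=0$. Define
\[
\zeta_i=\sup_{s\le t}\Big(\sqrt2\int_s^te^i\cdot dB^i-\frac a4(t-s)\Big),\qquad
\zeta_i'=\sup_{s\le t}\Big(-\sqrt2\int_s^te^i\cdot d\cc(B)-\frac a4(t-s)\Big).
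\]
By L\'evy's theorem the $\zeta_i$ are independent, $\PP(\zeta_i>r)\le e^{-ar/4}$, and $\PP(\zeta'_i>r)\le e^{-aNr/4}$. So $\frac1N\sum_i(\zeta_i+\zeta_i')^q$ is tame.

Put $L=|\tilde Y_0^i|+C'(1+\ell^2)$. If $|\tilde Y^i_t|>L$, let $s$ be the last time before $t$ at which $|\tilde Y^i|=L$. It\^o's formula, \eqref{lyapc} and \eqref{cent} give
\[
|\tilde Y_t^i|\le L+\zeta_i+\zeta_i'-\frac a2(t-s)+\frac CL\int_s^t\Big(1+\frac{H(Y_r)}N\Big)dr+\int_s^t|g(Y_r)|\,dr .
\]
For $C'$ large, \eqref{avg} shows that $|\tilde Y^i_t|\le|\tilde Y^i_0|+C(1+\ell^2)+\zeta_i+\zeta'_i$ on $\mathcal G$. Also $|\cc(Y_t)|\le\ell+M_1(Y_t^*)$. Hence $M_q(Y_t)\one_{\mathcal G}$ is tame. On $\mathcal G^c$ the bound $M_q(Y_t)\le CM_q(Y_t^*)+CN^{q/2}\ell^q$ suffices. The last assertion follows by exchangeability.
\end{proof}

\subsection{The nonlinear SDE and its empirical measures}

\begin{prop}
Equation \eqref{nl} has a unique strong solution whose moments are locally integrable in time. It satisfies $\bar X_t=O(1)$ and $\theta\,\E\bar X_t=0$.
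\end{prop}

\begin{proof}
Given its marginals, a solution is a pathwise function of its noise and initial value. So two solutions $\xi$ and $\xi+v$ can be driven by the same noise. If $(\xi',v')$ is an independent copy of $(\xi,v)$, then, since $\nabla W$ is odd,
\begin{equation}\label{mono}
\frac d{dt}\E|v|^2\le-\E\big[(v-v')\cdot\big(\nabla W(\xi-\xi'+v-v')-\nabla W(\xi-\xi')\big)\big]\le0 .
\end{equation}
This proves uniqueness. Existence follows from the usual compactness argument \cite[Section 2.2]{CGM}. By Proposition \ref{mom} the drift of $Y^i$ is $O(1)$, so the empirical measures of the paths are tight. Every limit point almost surely solves the nonlinear martingale problem and has locally integrable moments. By uniqueness it is deterministic, and Fatou's lemma gives $\bar X_t=O(1)$. The mean is conserved when $V=0$.
\end{proof}

We measure errors on the force by
\[
\|\nu\|_*=\sup_z\jb z^{-m-2}|\nabla W*\nu(z)| .
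\]
For probability measures, the bound on $\nabla^2W$ gives
\begin{equation}\label{lip}
\|\nu-\nu'\|_*\le C\Big(\int\jb z^{2m}d(\nu+\nu')\Big)^{1/2}\WW_2(\nu,\nu').
\end{equation}
Write $\bX=(\bar X^1,\dots,\bar X^N)$, and let $\mu_x^I$ be the empirical measure of $(x_i)_{i\in I}$.

\begin{lem}\label{lln}
If $\hat\nu$ is the empirical measure of $n$ independent $O(1)$ variables with law $\nu$, then $\|\hat\nu-\nu\|_*=O(n^{-1/2})$. Consequently, if $x_i=O(1)$ for $i\in I$ and $|(x_i-\bar X_t^i)_{i\in I}|=O(1)$, then $\|\mu_x^I-u_t\|_*=O(|I|^{-1/2})$.
\end{lem}

\begin{proof}
Let $\varphi(z)=\jb z^{-m-2}\nabla W*(\hat\nu-\nu)(z)$. For fixed $z$, both $\varphi(z)$ and $\nabla\varphi(z)$ are averages of centered independent variables, and are $O(n^{-1/2}\jb z^{-1})$. For $p>d$, integrate their $p$-th moments in $z$ and use $\sup|\varphi|\le C\|\varphi\|_{W^{1,p}(\R^d)}$. The second claim follows from the first and \eqref{lip}.
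\end{proof}

\section{Propagation of chaos}

\subsection{Decay of the tangent flow}

The Hessian of $H$ may have no positive lower bound, even at typical configurations. The next estimate replaces such a bound.

\begin{prop}\label{tan}
Let $n\ge1$ be an integer, $q=2m+n+3$ and $K_0\ge1$. There is $C$ such that, for all $x,w\in\M$ with $M_q(x)\le K_0$ and all $0\le t\le N$,
\[
\E|D\Phi_{0,t}(x)w|^2\le C(1+t)^{-n}\sum_i\jb{x_i}^q|w_i|^2 .
\]
\end{prop}

\begin{proof}
Put $Y_t=\Phi_{0,t}(x)$ and $v_t=D\Phi_{0,t}(x)w\in\M$. Since $|v_t|\le|w|$, we may assume $N\ge4$. With $\rho_i=\jb{Y^i}$ and $A_{ij}=\nabla^2W(Y^i-Y^j)$,
\[
\dot v_i=-\nabla^2V(Y^i)v_i-\frac1N\sum_jA_{ij}(v_i-v_j),\qquad\|A_{ij}\|\le C\rho_i^m\rho_j^m .
\]
Let $\mathcal A$ be the generator of $(Y,v)$. Then $\mathcal A|v|^2=-2D$, where $D=v\cdot\nabla^2H(Y)v$. Set
\[
D_i=v_i\cdot\nabla^2V(Y^i)v_i+\frac1N\sum_j(v_i-v_j)\cdot A_{ij}(v_i-v_j),\qquad P_l=\sum_i\rho_i^l|v_i|^2,
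\]
so that $\sum_iD_i\le2D$. By Proposition \ref{mom} there is $K$ such that $M_q(Y_t)$ satisfies \eqref{tame}. In Steps 1 and 2 we work on the set $\{M_q(Y)\le K\}$, and take $m+2\le l\le m+n+2$. On this set $U_Y$ is bounded on bounded sets, and $|\dot v_i|^2\le C\rho_i^mD_i$ by the Cauchy--Schwarz inequality.

\emph{Step 1: a weight at infinity.} By \eqref{lyap}, $\mathcal L\rho_i^l\le-c\rho_i^{l-1}+C$. Since $v_i\cdot A_{ij}(v_j-v_i)\le\frac14v_j\cdot A_{ij}v_j$, we have $\frac d{dt}|v_i|^2\le C\rho_i^mP_m/N$. Therefore, as $l-1>m$,
\begin{equation}\label{s1}
\mathcal AP_l\le-cP_{l-1}+C(1+M_{l+m})P_m\le-\frac c2P_{l-1}+C|v|^2 .
\end{equation}

\emph{Step 2: a barrier.} The range of $\nabla F$ contains the open ball of radius $a$. By Sard's theorem $\nabla^2F$ is invertible at some point $z_0$. So $\nabla^2F\ge c\,\mathrm{Id}$ on some closed ball $B(z_0,2r)$. For $i\ne j$ put
\[
\xi_{ij}=(Y^i-z_0,Y^j)\in\R^{2d},\qquad v_{ij}=v_i-\theta v_j .
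\]
If $|\xi_{ij}|\le r$, then $Y^i-\theta Y^j\in B(z_0,2r)$. Thus, in both cases,
\begin{equation}\label{pairs}
\frac1N\sum_{i\ne j}\one_{|\xi_{ij}|\le r}|v_{ij}|^2\le CD,\qquad\frac12|v|^2\le\frac1N\sum_{i\ne j}|v_{ij}|^2\le2|v|^2 .
\end{equation}
The diffusion matrix of $\xi=\xi_{ij}$ has eigenvalues $1$ and $1-2\theta/N\ge1/2$. By \eqref{lyap}, the scalar product of $\xi$ with its drift is at most $C$. Hence
\[
\mathcal L\jb\xi^{-\beta}\ge\beta\jb\xi^{-\beta-2}\Big(\frac{\beta+2}2\frac{|\xi|^2}{\jb\xi^2}-C\Big)\ge\jb\xi^{-\beta-2}-C'\one_{|\xi|\le r}
\]
for a large constant $\beta\ge m+2$. Define
\[
S=\frac1N\sum_{i\ne j}\jb{\xi_{ij}}^{-\beta}|v_{ij}|^2,\qquad G=\frac1N\sum_{i\ne j}\jb{\xi_{ij}}^{-\beta-2}|v_{ij}|^2 .
\]
We have $|\dot v_{ij}|^2\le C\jb{\xi_{ij}}^m(D_i+D_j)$, so
\[
2\jb{\xi_{ij}}^{-\beta}|v_{ij}||\dot v_{ij}|\le\tfrac12\jb{\xi_{ij}}^{-\beta-2}|v_{ij}|^2+C(D_i+D_j).
\]
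With \eqref{pairs} this gives $\mathcal AS\ge G/2-CD$.

For any $L>0$ we have $1\le\jb\xi/L+L^{\beta+2}\jb\xi^{-\beta-2}$. Together with \eqref{pairs} this yields $|v|^2\le CP_1/L+2L^{\beta+2}G$. For $L$ large, \eqref{s1} becomes $\mathcal AP_l\le-\frac c4P_{l-1}+C_1G$. Put $\Psi_l=P_l-2C_1S+C_2|v|^2$ with $C_2$ large. Then $P_l\le\Psi_l\le CP_l$ everywhere, and
\[
\mathcal A\Psi_l\le-\frac c4P_{l-1}\qquad\text{on }\{M_q(Y)\le K\}.
\]

\emph{Step 3.} Everywhere, $|\mathcal A\Psi_l|+P_{l-1}\le C\max_i\rho_i^{l+m+1}|v|^2\le CNM_q(Y)|w|^2$. By \eqref{tame}, the functions $\psi_l(t)=\E\Psi_l$ satisfy, for some $c'>0$,
\[
\psi_l'\le-c'\psi_{l-1}+CN^{-n-1}|w|^2\quad(l>m+2),\qquad\psi_{m+2}'\le CN^{-n-1}|w|^2 .
\]
So the derivative of $\sum_{j=0}^n\frac{(c't)^j}{j!}\psi_{m+n+2-j}(t)$ is at most $C|w|^2/N$ on $[0,N]$. Keeping the term $j=n$ gives $t^n\E|v_t|^2\le C\sum_i\jb{x_i}^q|w_i|^2$.
\end{proof}

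For a random configuration $w$, put $[w]_p=(\sum_i\|w_i\|_p^2)^{1/2}$.

\begin{cor}\label{tanp}
Let $x,w\in\M$ be $\mathcal F_s$-measurable, with $x$ regular. For $p\ge2$, $n\ge1$ and $0\le t-s\le N$,
\[
\|D\Phi_{s,t}(x)w\|_p\le C_{n,p}(1+t-s)^{-n}[w]_{2p}.
\]
\end{cor}

\begin{proof}
Put $v=D\Phi_{s,t}(x)w$, so that $|v|^p\le|w|^{p-2}|v|^2$. Apply Proposition \ref{tan} with an integer exponent at least $np$. On $\{M_q(x)\le K\}$ it gives
\[
\E[|v|^p\,|\,\mathcal F_s]\le C(1+t-s)^{-np}\Big(\sum_i\jb{x_i}^q|w_i|^2\Big)^{p/2}.
\]
Now use the inequalities of Minkowski and H\"older. On the complementary event use $|v|\le|w|$ and \eqref{tame}.
\end{proof}

\subsection{Uniform propagation of chaos}

\begin{prop}\label{stab}
Let $Y'$ be an adapted process in $\M$, regular uniformly in time, such that
\begin{equation}\label{forced}
dY'_t=\sqrt2\,\Pi\,dB_t-\nabla H(Y'_t)\,dt+f_t\,dt,\qquad Y'_0=Y_0 .
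\end{equation}
If $[f_t]_p\le C_p\eps(1+t^{-1/2})$ for every $p$, then $|Y_t-Y'_t|=O(\eps+1/N)$.
\end{prop}

\begin{proof}
Let $s_0=(t-N)_+$ and $w=Y'_{s_0}-Y_{s_0}$. Path by path, $s\mapsto\Phi_{s,t}(Y'_s)$ has derivative $D\Phi_{s,t}(Y'_s)f_s$, by the Alekseev--Gr\"obner formula. Hence
\[
Y'_t-Y_t=\int_{s_0}^tD\Phi_{s,t}(Y'_s)f_s\,ds+\int_0^1D\Phi_{s_0,t}(Y_{s_0}+\tau w)w\,d\tau .
\]
Apply Corollary \ref{tanp} with $n=2$. The first term is $O(\eps)$. The second vanishes if $t\le N$, and is $O(N^{-2}\sqrt N)$ otherwise.
\end{proof}

\begin{thm}\label{poc}
Assume (F) or (C). Then $|Y_t-\bX_t|=O(1)$ uniformly in $t$ and $N$. In particular,
\[
\sup_{t\ge0}\E|Y^i_t-\bar X^i_t|^2\le\frac CN .
\]
\end{thm}

We prove it together with a stability property of the nonlinear equation.

\begin{lem}\label{nlstab}
Let $\xi$ have marginals $\nu_t$, with $\nu_0=u_0$, and solve
\[
d\xi_t=\sqrt2\,dB_t-\nabla(V+W*\nu_t)(\xi_t)\,dt+\gamma_t\,dt .
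\]
Assume that $\gamma$ is adapted, $\gamma_t=O(\eps(1+t^{-1/2}))$, $\xi_t=O(1)$ and $\theta\,\E\xi_t=0$. If $\bar X$ solves \eqref{nl} with the same noise and initial value, then $\|\xi_t-\bar X_t\|_2\le C\eps$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{poc} and Lemma \ref{nlstab}]
Take $N$ independent copies $(\xi^i,B^i,\gamma^i)$, put $\boldsymbol\xi=(\xi^1,\dots,\xi^N)$, and let $X_0=\boldsymbol\xi_0$. The process $\Pi\boldsymbol\xi$ is regular. It solves \eqref{forced} with forcing $\Pi f$, where
\[
f_i=\gamma^i+\nabla W*(\mu_{\boldsymbol\xi}-\nu_t)(\xi^i).
\]
By Lemma \ref{lln}, $[\Pi f_t]_p\le C_p(\eps\sqrt N+1)(1+t^{-1/2})$. Moreover $|\Pi\boldsymbol\xi-\boldsymbol\xi|=\theta\sqrt N|\cc(\boldsymbol\xi)|=O(1)$. Proposition \ref{stab} gives $|Y_t-\boldsymbol\xi_t|=O(\eps\sqrt N+1)$.

The case $\xi=\bar X$, $\eps=0$ is the theorem, by exchangeability. In general, the triangle inequality gives $\sqrt N\|\xi_t-\bar X_t\|_2\le C(\eps\sqrt N+1)$. Let $N\to\infty$.
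\end{proof}

\subsection{Two lemmas on changes of measure}

The first lemma rests on the coupling by change of measure of \cite{ATW}. We write $p'$ for the conjugate exponent of $p$.

\begin{lem}\label{steer}
Let $\mathcal U_r$ be convex functions on a Euclidean space, with $\nabla\mathcal U_r(z)$ continuous in $(r,z)$ and locally Lipschitz in $z$, locally uniformly in $r$. Let $f$ be adapted, and suppose that on $[s,t]$
\[
d\xi=\sqrt2\,dB-\nabla\mathcal U_r(\xi)\,dr,\qquad d\xi'=\sqrt2\,dB-\nabla\mathcal U_r(\xi')\,dr+f_r\,dr .
\]
Let $\eta$ be $\mathcal F_s$-measurable, and let $P,P'$ be the laws of $(\eta,\xi_t)$ and $(\eta,\xi'_t)$. Put
\[
\mathcal I^2=\frac{|\xi_s-\xi'_s|^2}{t-s}+\int_s^t|f_r|^2dr .
\]
Then $\Ent(P'|P)\le\frac12\E\mathcal I^2$. Moreover, for $p\ge2$ and bounded $\varphi$, with $C_p$ depending only on $p$,
\begin{equation}\label{dual}
\Big|\int\varphi\,d(P-P')\Big|\le C_p\|\mathcal I\|_{2p}\|\varphi\|_{L^{p'}(P+P')} .
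\end{equation}
\end{lem}

\begin{proof}
Solve $\dot e=\nabla\mathcal U_r(\xi')-\nabla\mathcal U_r(\xi'+e)-e/(t-r)$ with $e_s=\xi_s-\xi'_s$. By monotonicity $|e_r|\le|e_s|(t-r)/(t-s)$. So $\xi'+e$ goes from $\xi_s$ to $\xi'_t$. It solves the equation of $\xi$ with $B$ replaced by $B+\int_s^\cdot\psi$, where $\psi=(f-e/(t-r))/\sqrt2$. Note that $\int_s^t|\psi|^2\le\mathcal I^2$.

Put $\omega^\psi=(\eta,\xi_s,B-B_s+\int_s^\cdot\psi)$. Then $P$ and $P'$ are the images of the laws of $\omega^0$ and $\omega^\psi$ under one map. It suffices to compare these two laws.

Let $\psi^j$ be $\psi$ switched off when $\int|\psi|^2$ reaches $j$, and let $L_j=\exp(-\int\psi^j\cdot dB-\frac12\int|\psi^j|^2)$. By Girsanov's theorem, $\omega^{\psi^j}$ has under $L_j\PP$ the law of $\omega^0$. So the entropy of its law under $\PP$, relative to that of $\omega^0$, is at most $-\E\log L_j\le\frac12\E\mathcal I^2$. Let $j\to\infty$ and use lower semicontinuity.

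On the event $A=\{\mathcal I\le1\}$ we have $\psi^1=\psi$. Thus
\[
\E\varphi(\omega^\psi)-\E\varphi(\omega^0)=\E[\varphi(\omega^\psi)(1-L_1\one_A)]-\E[\varphi(\omega^{\psi^1})L_1\one_{A^c}].
\]
By H\"older's inequality, the absolute value is at most
\[
\|\varphi(\omega^\psi)\|_{p'}\big(\|1-L_1\|_p+\PP(A^c)^{1/p}\big)+\|\varphi(\omega^0)\|_{p'}\,\E[L_1\one_{A^c}]^{1/p}.
\]
All moments of $L_1$ are bounded by universal constants. The inequalities of Burkholder and Doob give $\|1-L_1\|_p\le C_p\|\mathcal I\|_{2p}$. Finally $\PP(A^c)\le\|\mathcal I\|_p^p$ and $\E[L_1\one_{A^c}]\le C\PP(A^c)^{1/2}\le C\|\mathcal I\|_{2p}^p$.
\end{proof}

The second lemma is where two small errors multiply.

\begin{lem}\label{prod}
Let $(Z,\Xi)$ have law $P$, and let $P_2$ be the law of $\Xi$. Let $P'=P'_1\otimes P'_2$ be a product probability measure such that $|\int\varphi\,d(P-P')|\le\delta\|\varphi\|_{L^{(2p)'}(P+P')}$ for all bounded $\varphi$. If $|G(z,y)|\le\Gamma(y)$, then
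\[
\Big\|\E[G(Z,\Xi)|Z]-\int G(Z,y)P_2(dy)\Big\|_p\le C\delta\|\Gamma\|_{L^{2p}(P+P')}.
\]
\end{lem}

\begin{proof}
Let $\Lambda=(P+P')/2$, and write $P=(1+h)\Lambda$, $P'=(1-h)\Lambda$. By duality $\|h\|_{L^{2p}(\Lambda)}\le\delta$. Put $G_0=G-\int G(z,y)P'_2(dy)$ and $\bar G=\E_P[G_0|z]$. Since $P'$ is a product, $\E_\Lambda[G_0(1-h)|z]=0$. Therefore, $P$-almost surely,
\[
\bar G\,(1+\E_\Lambda[h|z])=\E_\Lambda[G_0(1+h)|z]=2\E_\Lambda[G_0h|z].
\]
So $\bar G=2\E_\Lambda[G_0h|z]-\bar G\,\E_\Lambda[h|z]$. As $P\le2\Lambda$, H\"older's inequality gives $\|\bar G\|_{L^p(P)}\le C\delta\|\Gamma\|_{L^{2p}(\Lambda)}$. It remains to note that $|\int G(z,y)(P_2-P_2')(dy)|\le2\int\Gamma|h|\,d\Lambda$ for every $z$.
\end{proof}

\subsection{The sharp rate for marginals}

\begin{thm}\label{sharp}
Assume (F) or (C). There is $C$ such that, for all $1\le k\le N$ and $t\ge\theta$,
\[
\WW_2^2(u_t^{k,N},u_t^{\otimes k})\le C\frac{k^2}{N^2},\qquad\Ent(u_t^{k,N}|u_t^{\otimes k})\le C\frac{k^2}{N^2}.
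\]
In case (F) the second bound is asserted for $k\le N/2$.
\end{thm}

\begin{proof}
For $k>N/2$ the first bound follows from Theorem \ref{poc}. For the second, in case (C), apply Lemma \ref{steer} with $\mathcal U_r(x)=\sum_i(V+W*u_r)(x_i)$, $\xi=\bX$, $\xi'=Y$ and $s=(t-1)_+$. The forcing $\nabla W*(u_r-\mu_Y)(Y^i)$ is $O(N^{-1/2})$ by Lemma \ref{lln}. So $\Ent(u_t^{N,N}|u_t^{\otimes N})\le C$, which suffices.

Now let $k\le N/2$. Put $I=\{1,\dots,k\}$, $J=\{k+1,\dots,N\}$, $N'=N-k$ and
\[
\eps=\sqrt k/N .
\]
To start from independent particles, we introduce
\[
Z^i_t=Y^i_t+\alpha_t\cc(X_0),\qquad\alpha_t=\theta(1-t)_+ .
\]
Then $Z_0=X_0$, and $Z_t=Y_t$ for $t\ge\theta$. Also $\theta\cc(X_0)=O(N^{-1/2})$, so $|Z_t-\bX_t|=O(1)$. Let $\nu_t=\E\mu_{Z_t}$ be the law of $Z^1_t$. In case (C) all terms containing $\theta$ or $\alpha$ vanish, and Step 4 is not needed.

\emph{Step 1: the cavity process.} Denote by $\Pi',\M',H'$ the objects associated with the $N'$ particles labelled by $J$. Let $\hat Y$ be the corresponding solution of \eqref{Y}, built from $X_0^J$ and $B^J$. The map $Ty=(y_I,\Pi'y_J)$ is a linear bijection from $\M$ onto $(\R^d)^k\times\M'$, because
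\begin{equation}\label{inv}
y_j=(\Pi'y_J)_j-\frac\theta{N'}\sum_{i\in I}y_i,\qquad j\in J,\ y\in\M .
\end{equation}
Let $\sigma_t=-\theta\sqrt2\int_0^te^{s-t}d\cc(B_s)$, which is $O(N^{-1/2})$. Define $Y'_t\in\M$ by
\[
TY'_t=\Big(\big(\bar X^i_t+\sigma_t-\alpha_t\cc(X_0)\big)_{i\in I},\ \hat Y_t\Big).
\]
Then $Y'_0=Y_0$, and the martingale part of $Y'$ is $\sqrt2\,\Pi B$. So $Y'$ solves \eqref{forced} for some $f$ with values in $\M$.

We have $\theta\sum_{i\in I}Y'^i=O(\sqrt k)$. By \eqref{inv}, Proposition \ref{mom} and Theorem \ref{poc} applied to $\hat Y$, the configuration $Y'_t$ is regular and $|Y'_t-\bX_t|=O(1)$. Lemma \ref{lln} therefore applies to it. For $i\in I$,
\[
f_i=\nabla U_{Y'}(Y'^i)-\nabla(V+W*u_t)(\bar X^i)-\sigma_t-\dot\alpha_t\cc(X_0)=O(N^{-1/2}).
\]
Since $\nabla H'(\hat Y)=\nabla H'(Y'^J)$ and $\mu_{Y'}-\mu^J_{Y'}=\frac kN(\mu^I_{Y'}-\mu^J_{Y'})$,
\[
\Pi'f_J=\Pi'\Big(\frac kN\nabla W*(\mu^I_{Y'}-\mu^J_{Y'})(Y'^j)\Big)_{j\in J}.
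\]
Each coordinate here is $O(\frac kNk^{-1/2})=O(\eps)$. By \eqref{inv}, $f_j=O(\eps+kN^{-3/2})=O(\eps)$ for $j\in J$. Hence $[f_t]_p\le C_p\sqrt{k/N}$, and Proposition \ref{stab} gives
\[
|Y_t-Y'_t|=O(\sqrt{k/N}).
\]

\emph{Step 2: approximate independence.} Fix $t>0$. Put $\Xi=(\Pi'Y^J_t,X_0^J)$. Let $P$ be the law of $(Z^I_t,\Xi)$, and let $P'$ be the law of
\[
\big((\bar X^i_t+\sigma_t)_{i\in I},\ (\hat Y_t,X_0^J)\big).
\]
The first component is a function of $X_0^I$, $B^I$ and $\theta\sum_{j\in J}B^j$. The second is a function of $X_0^J$ and $\Pi'B^J$. These two families are independent, so $P'$ is a product measure.

The measures $P$ and $P'$ are the images of the laws of $(X_0,Y_t)$ and $(X_0,Y'_t)$ under one map. Apply Lemma \ref{steer} on $\M$, with $\mathcal U=H$ and $s=(t-1)_+$. By Step 1, $\mathcal I=O(\sqrt{k/N})$. So the hypothesis of Lemma \ref{prod} holds for every $p$, with $\delta=C_p\sqrt{k/N}$.

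\emph{Step 3: the conditional drift.} The drift of $Z^i$ is $-\nabla V(Z^i)-b^i$, where
\[
b^i=\nabla W*\mu_Z(Z^i)-\dot\alpha_t\cc(X_0).
\]
We claim that, for $i\in I$,
\begin{equation}\label{cond}
\E[b^i_t\,|\,Z^I_t]=\nabla W*\nu_t(Z^i_t)+O(\eps).
\end{equation}
Let $\cc'=\frac1N\sum_{j\in J}X_0^j$, and let $\mu_\Xi$ be the empirical measure of the points $(\Pi'Y_t^J)_j+\alpha_t\cc'$. Both are functions of $\Xi$. We have $\theta(\cc(X_0)-\cc')=O(\eps)$. By Theorem \ref{poc} and the Cauchy--Schwarz inequality, $\theta\sum_{i\in I}Y^i_t=O(\sqrt k)$. So by \eqref{inv}, $\mu_Z^J$ is a translate of $\mu_\Xi$ by $O(\eps)$. Lemma \ref{lln} gives $\|\mu_Z-\mu_Z^J\|_*=\frac kN\|\mu_Z^I-\mu^J_Z\|_*=O(\eps)$. Using \eqref{lip}, and then taking expectations, we get
\begin{equation}\label{repl}
\|\mu_Z-\mu_\Xi\|_*=O(\eps),\qquad\|\nu_t-\E\mu_\Xi\|_*\le C\eps .
\end{equation}
Consequently $b^i=\nabla W*u_t(Z^i)+\jb{Z^i}^{m+2}G(Z^I,\Xi)+O(\eps)$, where
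\[
G(z,\Xi)=\jb{z_i}^{-m-2}\big(\nabla W*(\mu_\Xi-u_t)(z_i)-\dot\alpha_t\cc'\big).
\]
Now $|G|\le\Gamma:=\|\mu_\Xi-u_t\|_*+\theta|\cc'|$. By Lemma \ref{lln}, $\Gamma=O(N^{-1/2})$ under both $P$ and $P'$. Since $\theta\,\E\cc'=0$, Lemma \ref{prod} yields
\[
\E[G\,|\,Z^I]=\jb{Z^i}^{-m-2}\nabla W*(\E\mu_\Xi-u_t)(Z^i)+O\big(\sqrt{k/N}\cdot N^{-1/2}\big).
\]
Together with \eqref{repl}, this proves \eqref{cond}.

\emph{Step 4: the correlation of the noises.} Let $\theta=1$. For $\varphi\in C_c^\infty((\R^d)^k)$, the second order term in It\^o's formula for $\varphi(Z^I)$ is $\Delta\varphi-\frac1N\sum_{i,j\in I}\nabla_i\cdot\nabla_j\varphi$. We turn the double sum into a drift.

Fix a unit vector $e\in\R^d$ and let $w=T^{-1}((e,\dots,e),0)$. Put $s=(t-1)_+$. For $0<\tau\le1$, the process $\xi'_r=Y_r+\tau\frac{r-s}{t-s}w$ solves the equation in \eqref{forced} on $[s,t]$, with forcing
\[
\frac{\tau w}{t-s}+\nabla H(\xi'_r)-\nabla H(Y_r).
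\]
Only the differences between a particle of $I$ and a particle of $J$ have changed. So the coordinates of this forcing are $O(\tau/(t-s))$ on $I$ and $O(\tau k/(N(t-s)))$ on $J$. Thus $\mathcal I=O(\tau\sqrt{k/(t\wedge1)})$. Apply \eqref{dual} to a function $\chi\in C_c^\infty$ of $Z^I_t$, divide by $\tau$, and let $\tau\to0$:
\[
\Big|\E\sum_{i\in I}e\cdot\nabla_i\chi(Z^I_t)\Big|\le C_p\sqrt{\frac k{t\wedge1}}\ \|\chi(Z^I_t)\|_{p'} .
\]
By duality there is an $\R^d$-valued function $\mathsf s_t$ such that
\[
\E\sum_{i\in I}\nabla_i\chi(Z_t^I)=\E[\chi\,\mathsf s_t(Z_t^I)],\qquad\mathsf s_t(Z^I_t)=O\big(\sqrt{k/(t\wedge1)}\big).
\]
Taking for $\chi$ the partial derivatives of $\varphi$, we obtain
\[
\frac1N\E\sum_{i,j\in I}\nabla_i\cdot\nabla_j\varphi(Z_t^I)=\sum_{j\in I}\E\Big[\frac{\mathsf s_t}N\cdot\nabla_j\varphi(Z_t^I)\Big].
\]

\emph{Step 5: conclusion.} By Steps 3 and 4, the law of $Z^I_t$ is a weak solution of the Fokker--Planck equation of the system
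\begin{equation}\label{mim}
d\xi^i_t=\sqrt2\,d\tilde B^i_t-\nabla(V+W*\nu_t)(\xi^i_t)\,dt+\gamma^i_t(\xi_t)\,dt,\qquad i\in I,
\end{equation}
where the $\tilde B^i$ are independent Brownian motions and $\gamma^i_t(Z^I_t)=O(\eps(1+\theta t^{-1/2}))$. The functions $\gamma^i_t$ are built from Radon--Nikodym derivatives, and can be chosen jointly measurable in time and space.

We use the superposition principle \cite[Theorem 2.5]{Tr}. It states that a weakly continuous probability solution of a Fokker--Planck equation on a bounded time interval, whose coefficients are integrable against it in space and time, is the flow of marginals of a solution of the martingale problem. So on any bounded interval, \eqref{mim} has a weak solution with $\mathrm{Law}(\xi_t)=\mathrm{Law}(Z^I_t)$.

Each $\xi^i$ has marginals $\nu_t$ and satisfies the hypotheses of Lemma \ref{nlstab}, with constants independent of the interval. Let $\bar\xi^i$ solve \eqref{nl} with noise $\tilde B^i$ and initial value $\xi_0^i$. These $k$ processes are independent, since $\xi_0$ has law $u_0^{\otimes k}$. We get
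\[
\E|\xi_t-\bar\xi_t|^2\le Ck\eps^2=Ck^2/N^2\qquad(t\ge0),
\]
which proves the Wasserstein bound.

By \eqref{lip} we also get $\|\nu_t-u_t\|_*\le C\eps$. Apply Lemma \ref{steer} to $\bar\xi$ and $\xi$, with $\mathcal U_r(x)=\sum_{i\in I}(V+W*u_r)(x_i)$. The forcing is $\gamma^i_r+\nabla W*(u_r-\nu_r)(\xi^i_r)$. Take $s=t-1/2$ if $t\ge1$, and $s=0$ if $t<1$ and $\theta=0$. Then $\E\mathcal I^2\le Ck\eps^2$, which proves the entropy bound.
\end{proof}

\subsection{Optimality}

\begin{prop}
Under (F) there is $c>0$ such that, for $t\ge1$, $N\ge2$ and $1\le k\le N$,
\[
\E|Y_t^1-\bar X^1_t|^2\ge\frac cN,\qquad\WW_2(u_t^{k,N},u_t^{\otimes k})\ge c\,\frac{k-1}N .
\]
\end{prop}

\begin{proof}
Let $\varsigma=\|\bar X_t\|_2$ and $\varsigma_N=\|Y_t^1\|_2$. By It\^o's formula and the moment bounds, $(\varsigma^2)'\ge2d-C\varsigma$. So $\varsigma$ is bounded below for $t\ge1$. Since $\cc(Y)=0$, we have $\E|Y^1_t-\bar X_t^1|^2\ge\E|\cc(\bX_t)|^2=\varsigma^2/N$.

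By exchangeability and $\cc(Y)=0$, we also have $\|k^{-1/2}\sum_{i\le k}Y_t^i\|_2=\beta\varsigma_N$, where $\beta^2=(N-k)/(N-1)$. The maps $z\mapsto z_1$ and $z\mapsto k^{-1/2}\sum_iz_i$ are $1$-Lipschitz. So $\WW_2(u_t^{k,N},u_t^{\otimes k})$ is at least $|\varsigma_N-\varsigma|$ and at least $|\beta\varsigma_N-\varsigma|$. It is therefore at least $(1-\beta)\varsigma/2\ge\varsigma(k-1)/(4N)$.
\end{proof}

\noindent\textbf{Remarks.} For $W=|z|^2/2$ and $u_0$ standard Gaussian, $u_t=u_0$. Talagrand's inequality then shows that the entropy rate is optimal too.

Some restriction on $t$ and $k$ is needed in the free case. For $u_0=\frac12(\delta_{-1}+\delta_1)$ we have $\WW_2^2(u_0^{1,N},u_0)\ge1/N$, and $u_t^{N,N}$ is always singular. The threshold $t\ge1$ can be replaced by any $t\ge t_0>0$, by rescaling $\alpha$.

The condition $W\to\infty$ in (F) is necessary. An even convex $W$ that does not tend to infinity is invariant under translations along some unit vector $e$. Then $e\cdot(\bar X^1_t-Y^1_t)=e\cdot\cc(X_0+\sqrt2B_t)$, whose variance is at least $2t/N$.

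\section{Ergodicity of the nonlinear SDE}

In this section all initial laws have finite moments of every order, and are centered in case (F).

\subsection{The stationary measure}

\begin{thm}\label{erg}
Assume (F) or (C). For any two solutions and every $n$,
\[
\WW_2(u_t,u_t')\le C_n(1+t)^{-n}\WW_4(u_0,u_0'),
\]
where $C_n$ depends on the initial laws only through their moments. All solutions converge to one stationary solution $u_\infty$. The bounds of Theorem \ref{sharp} hold between the $k$-particle marginal of $\pi^N$ and $u_\infty^{\otimes k}$.
\end{thm}

\begin{proof}
Start two particle systems from independent pairs that are optimal for $\WW_4$, and drive them by the same noise. Corollary \ref{tanp}, applied along the segment joining the initial values, bounds their $L^2$ distance by $C_n(1+t)^{-n}\sqrt N\,\WW_4(u_0,u_0')$ for $N\ge t$. Divide by $\sqrt N$, let $N\to\infty$, and use Theorem \ref{poc}.

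Taking $u'_0=u_s$ shows that $(u_t)$ is Cauchy for $\WW_2$. Its limit has all moments, and it is stationary by \eqref{mono}. For the last claim, let $t\to\infty$ in Theorem \ref{sharp} and use lower semicontinuity.
\end{proof}

\subsection{Exponential contraction in Wasserstein distance}

From now on we assume (U). Curvature is then supplied by the pairs of particles that are far apart. See \cite{CFG} for the use of variable curvature in synchronous couplings. Part (a) of the next lemma is the observation used in \cite{BGG}. Fix three points $z_1,z_2,z_3$ at mutual distances at least $6R$.

\begin{lem}\label{curv}
(a) If $|z|\ge2R$ and $w\in\R^d$, the set $\{s\in[0,1]:|z+sw|\ge R\}$ has measure at least $1/3$.

(b) Let $(\xi,v)$ and $(\xi',v')$ be independent with the same law. Assume that $\E v=0$ and that $\PP(|\xi-z_l|\le R)\ge\delta$ for $l=1,2,3$. Then $\E[|v-v'|^2\one_{|\xi-\xi'|\ge2R}]\ge\frac\delta2\E|v|^2$.
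\end{lem}

\begin{proof}
(a) This is clear if $|w|\le R$. Otherwise the measure is at least $\max(R/|w|,1-2R/|w|)$.

(b) One of the three balls $B(z_l,R)$ is at distance at least $2R$ from both $\xi$ and $\xi'$. With a third copy $(\xi'',v'')$, this gives
\[
\delta\,\E|v-v'|^2\le\E\big[|v-v'|^2\one_{|\xi-\xi''|\ge2R}\one_{|\xi'-\xi''|\ge2R}\big]\le4\,\E\big[|v-v''|^2\one_{|\xi-\xi''|\ge2R}\big].\qedhere
\]
\end{proof}

\begin{thm}\label{contr}
Assume (U). There is $\kappa>0$, depending only on $W$, such that any two solutions satisfy
\[
\WW_2(u_t,u'_t)\le Ce^{-\kappa t}\,\WW_2(u_0,u'_0).
\]
The constant $C$ depends only on $W$ and $\int|z|^{m+2}du_0$. It depends only on $W$ if, for some $\alpha,c,c'>0$,
\begin{equation}\label{super}
(z-z')\cdot(\nabla W(z)-\nabla W(z'))\ge c|z-z'|^{2+\alpha}-c',
\end{equation}
as is the case for $W(z)=|z|^{2+\alpha}$.
\end{thm}

\begin{proof}
By (U), $(z-z')\cdot(\nabla W*u_t(z)-\nabla W*u_t(z'))\ge\lambda|z-z'|(|z-z'|-2R)$. Let $q=m+2$ and $y(t)=\E\jb{\bar X^1_t-\bar X^2_t}^q$. It\^o's formula gives $y'\le C-cy$, and $y'\le C-cy^{1+\alpha/q}$ under \eqref{super}. By Jensen's inequality, $\int\jb z^qdu_t\le y(t)$. So this moment is bounded by a constant depending only on $W$, for $t\ge t_0$. Here $t_0$ depends on $y(0)$, and we may take $t_0=1$ under \eqref{super}.

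For $t\ge t_0+1$, the measure $u_{t-1}$ thus gives mass at least $1/2$ to a fixed ball. On $[t-1,t]$ the drift of $\bar X$ is bounded by a fixed constant on a larger ball, which we choose to contain the balls $B(z_l,R)$. Brownian motion started in the first ball stays in the second and ends in $B(z_l,R/2)$ with probability bounded below. By Girsanov's theorem there is $\delta>0$, depending only on $W$, such that
\begin{equation}\label{spread}
u_t(B(z_l,R/2))\ge3\delta,\qquad l=1,2,3,\quad t\ge t_0+1 .
\end{equation}

Now couple the initial values optimally and use \eqref{mono}, with $\xi_t$ of law $u_t$. The difference $v$ is centered, and $\E|v|^2$ is nonincreasing. For $t\ge t_0+1$, Lemma \ref{curv} gives $\frac d{dt}\E|v|^2\le-\frac\lambda3\cdot\frac\delta2\,\E|v|^2$.
\end{proof}

\subsection{Logarithmic Sobolev inequality}

We use a theorem of E.~Milman \cite{Mil}. Let $\pi$ be a log-concave probability measure on a Euclidean space. Suppose that $\pi(\mathrm{dist}(\cdot,A)\ge r)\le C_1e^{-c_1r^2}$ for all $r>0$ and all Borel sets $A$ with $\pi(A)\ge1/2$. Then $\pi$ satisfies a logarithmic Sobolev inequality whose constant depends only on $C_1$ and $c_1$.

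\begin{thm}\label{lsi}
Assume (U). There is $C$, independent of $N$, such that for all smooth $f$ on $\M$ with $\int f^2d\pi^N=1$,
\[
\int f^2\log f^2\,d\pi^N\le C\int|\nabla f|^2d\pi^N .
\]
\end{thm}

\begin{proof}
Let $\mathcal S$ be the closed set of those $y\in\M$ for which $\mu_y$ gives mass at least $\delta$ to each closed ball $B(z_l,R)$. Start the system from $u_0=\delta_0$ and take $t$ large. By \eqref{spread}, with probability at least $1-C/N$, each $B(z_l,R/2)$ contains at least $2\delta N$ of the $\bar X^i_t$. By Theorem \ref{poc}, with probability at least $1-C/N$, at most $\delta N$ indices satisfy $|Y^i_t-\bar X^i_t|>R/2$. Letting $t\to\infty$ gives $\pi^N(\mathcal S)\ge1-C/N$. This is at least $3/4$ for $N\ge N_0$.

Let $y\in\mathcal S$, $x\in\M$ and $v=x-y$. Apply Lemma \ref{curv}, with $(\xi,v)$ uniformly distributed over the pairs $(y_i,v_i)$. Since $\int_E\min(s,1-s)\,ds\ge1/36$ for any $E\subset[0,1]$ of measure at least $1/3$,
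\begin{align*}
\frac{H(x)+H(y)}2-H\Big(\frac{x+y}2\Big)&=\frac12\int_0^1\min(s,1-s)\,v\cdot\nabla^2H(y+sv)v\,ds\\
&\ge\frac\lambda{144N}\sum_{i,j}\one_{|y_i-y_j|\ge2R}|v_i-v_j|^2\ge\frac{\lambda\delta}{288}|v|^2 .
\end{align*}
The Pr\'ekopa--Leindler inequality then gives
\[
\pi^N(A\cap\mathcal S)\,\pi^N(\mathrm{dist}(\cdot,A)\ge r)\le e^{-\lambda\delta r^2/144}.
\]
If $\pi^N(A)\ge1/2$ and $N\ge N_0$, the first factor is at least $1/4$, and Milman's theorem applies with constants independent of $N$. For each of the finitely many $N<N_0$ it applies as well, because $H(x)\ge c|x|^2-CN$ on $\M$.
\end{proof}

\section{Concentration inequality}

The estimates above control both the fluctuations and the bias of the particle approximation of $u_\infty$.

\begin{cor}
Assume (U). There are $c,C>0$ such that, for every $N$, every $1$-Lipschitz function $f$ on $\R^d$ and every $r\ge0$,
\[
\pi^N\Big(\Big|\frac1N\sum_{i=1}^Nf(x_i)-\int f\,du_\infty\Big|\ge r+\frac CN\Big)\le2e^{-cNr^2}.
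\]
\end{cor}

\begin{proof}
The function $\frac1N\sum_if(x_i)$ is $N^{-1/2}$-Lipschitz. Theorem \ref{lsi} and Herbst's argument give the Gaussian bound around its mean. By Theorem \ref{erg} with $k=1$, this mean is within $C/N$ of $\int f\,du_\infty$.
\end{proof}

The corresponding bias in \cite[Section 5.2]{CGM} is of order $N^{-1/(2+2\alpha)}$, that is $N^{-1/4}$ for $W(z)=|z|^3$.

\end{document}
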